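\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Every graph is $O(\log k)$ vertices away from a graph whose inducibility
is achieved by its iterated blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every graph on $k$ vertices has inducibility at least $k!/(k^k-k)$, as shown by
its iterated blow-up. We prove that every graph on $k$ vertices can be turned
into a graph attaining this general lower bound by adding $O(\log k)$ vertices.
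The order $\log k$ is best possible. More generally, the bound is attained with
high probability by any two graphs joined by a random bipartite graph, which may
be very sparse or very unbalanced.

For these graphs we also determine the extremal graph whenever its order is a
power of the order of the pattern, and we give an exact recursion for all large
orders. The proof uses symmetrization, entropy and stability.
\end{abstract}

\section{Introduction}

Pippenger and Golumbic~\cite{PG} showed in 1975 that every graph $H$ on $k\ge2$
vertices has inducibility at least $k!/(k^k-k)$. Call $H$ \emph{tight} if
equality holds. They conjectured that all cycles of length at least five are
tight. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} proved this for the
$5$-cycle, and Kr\'al', Norin and Volec~\cite{KNV} proved it up to a factor of
two for all lengths. In this paper we show that there is a tight graph very
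close to every graph.

Many graphs are not tight, for example paths on at least four
vertices~\cite{Exoo}. On the other hand, Fox, Huang and Lee~\cite{FHL} proved
that almost all graphs are tight, and Yuster~\cite{Yuster} independently obtained
an asymptotic version. Fox, Sauermann and Wei~\cite{FSW} proved that random
Cayley graphs of abelian groups are tight. Recently Kiem and Wei~\cite{KW} gave
explicit examples, including large Paley graphs of prime order. Each of these
graphs is random or arithmetic throughout. It turns out that a logarithmic number
of random vertices suffices, whatever the rest of the graph looks like.

A \emph{copy} of $H$ in $G$ is a set of vertices inducing a graph isomorphic
to~$H$. Let $N(G)$ be the number of copies, let $N(n)$ be the maximum of $N(G)$
over graphs on $n$ vertices, and call $G$ \emph{extremal} if it attains this
maximum. The \emph{inducibility} is $\ind(H)=\lim_{n\to\infty}N(n)/\binom nk$.
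All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:add}
There is a constant $C$ such that every graph on $k\ge 2$ vertices is an induced
subgraph of a tight graph on at most $k+C\log k$ vertices.
\end{theorem}

A vertex $w\notin\{u,v\}$ \emph{distinguishes} $u$ and $v$ if it is adjacent to
exactly one of them, and $u,v$ are \emph{twins} if no vertex does. If $H$ has
$k\ge3$ vertices and a pair of twins, then a blow-up in which the twins share a
part of double size gives $\ind(H)\ge 2k!/k^k$, so $H$ is not tight. Adding fewer
than $\log_2k$ vertices to the empty graph on $k$ vertices always leaves twins.
Hence Theorem~\ref{thm:add} is sharp up to the value of $C$. It is a special case
of the next result.

\begin{theorem}\label{thm:random}
There is a constant $C$ with the following property. Take arbitrary graphs on
disjoint sets $R$ and $W$, where $1\le|R|\le|W|$ and $|R|+|W|=k$. Form $H$ by
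joining each pair in $R\times W$ independently, with a probability that lies in
$[p,1-p]$ and may depend on the pair. If
\[
p|R|\ge C\log k\qquad\text{and}\qquad pk\ge C\log^2k,
\]
then $H$ is tight with probability at least $1-1/k$.
\end{theorem}

The first condition is needed, up to the constant, to exclude isolated vertices.
Taking $|R|=O(\log k)$ shows that every graph can be made tight by changing
$O(k\log k)$ pairs. Taking $|R|=\lfloor k/2\rfloor$ and conditioning on the pairs
inside $R$ and $W$ shows that every graph becomes tight with high probability
when each pair is flipped with probability $p$, for
$C\log^2k/k\le p\le 1/2$. The case $p=1/2$ is the tightness of almost all graphs.

We deduce these results from a deterministic criterion. A \emph{module} is a set
of vertices no two of which are distinguished by a vertex outside the set. A
graph on $k$ vertices is \emph{prime} if it has no module of size strictly
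between $1$ and $k$. An \emph{embedding} is an injection preserving edges and
non-edges. Fix a sufficiently large absolute constant $K$, and write $L=\log k$.

\begin{definition}\label{def:anch}
A prime graph $H$ on $k\ge2$ vertices is \emph{anchored} if there are a nonempty
set $R\subseteq V(H)$, preserved by all automorphisms, and a number
$\Delta\ge 2KL^2$ such that:
\begin{itemize}
\item[(A1)] any two vertices outside $R$ are distinguished by at least $KL$
vertices of $R$;
\item[(A2)] any two vertices, at least one of them in $R$, are distinguished by
at least $\Delta$ vertices;
\item[(A3)] if $B\subseteq V(H)$ satisfies $|B|\le KkL^2/\Delta$ and
$|R\sm B|\ge|R|/100$, then every embedding of $H-B$ into $H$ agrees with some
automorphism on all but at most $|B|/2$ vertices.
\end{itemize}
\end{definition}

We will see that the graph in Theorem~\ref{thm:random} is anchored with
probability at least $1-1/k$. Write $H[G_1,\dots,G_k]$ for the graph obtained by
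substituting $G_1,\dots,G_k$ for the vertices of $H$, and $H[G]$ if all of them
equal $G$. Let $H^{0\times}$ be a single vertex, and let
$H^{m\times}=H[H^{(m-1)\times}]$.

\begin{theorem}\label{thm:power}
Every anchored graph $H$ is tight. Moreover, $N(n)\le (n^k-n)/(k^k-k)$ for all
$n$, and for $n=k^m$ the unique extremal graph is $H^{m\times}$.
\end{theorem}

Most of the work goes into the following structural statement.

\begin{theorem}\label{thm:rec}
Let $H$ be anchored and $n\ge k^{20}$. Every extremal graph on $n$ vertices has
the form $H[G_1,\dots,G_k]$, where the $G_a$ are extremal and their orders $n_a$
differ by at most one. In particular,
\[
N(n)=n_1n_2\cdots n_k+N(n_1)+\dots+N(n_k).
\]
\end{theorem}

Related criteria appear in~\cite{FSW} and~\cite{KW}. The first requires
$k^{4/5}$ distinguishing vertices for every pair and rigidity after $k^{4/5}$
deletions, up to logarithmic factors. The second allows rigidity at the scale
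$\sqrt k$, with at most $k^2$ automorphisms. Definition~\ref{def:anch} asks for
only $O(\log k)$ distinguishing vertices for most pairs. When $\Delta$ is linear
in $k$, it asks for rigidity after only $O(\log^2k)$ deletions. In one respect our
conclusion is weaker: \cite{FHL,FSW,KW} describe the extremal graphs for every
$n$, while we do not treat $n<k^{20}$ unless $n$ is a power of $k$. Cycles are
not anchored, and we do not settle the conjecture of Pippenger and Golumbic.

Section~\ref{sec:method} outlines the method. Theorem~\ref{thm:rec} is proved in
Section~\ref{sec:rec}, Theorem~\ref{thm:power} in Section~\ref{sec:power}, and
Theorems~\ref{thm:add} and~\ref{thm:random} in Section~\ref{sec:random}.

\section{Method and Weighted Graphs}\label{sec:method}

In the setting of Theorem~\ref{thm:add}, almost all of $H$ may be completely
symmetric. Two copies of $H$ that use different added vertices could then cut the
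host graph into classes in unrelated ways, so a single copy does not obviously
reveal the structure of the host.

We get around this by first changing the vertex weights of the host, as in the
symmetrization of Zykov~\cite{Zykov} and of Motzkin and Straus~\cite{MS}. A small
bonus for concentrated weights forces every two remaining vertices to lie in many
common copies. Near-optimality gives Chernoff-type bounds for a random copy, and
these show that the host has no near-twins left. Two entropy estimates then show
that the reweighted host is essentially a single copy of $H$. Finally we return
to the original weights by a continuity argument.

Several ingredients are borrowed. Counting copies through disjoint candidate sets
goes back to~\cite{PG} and is refined in~\cite{KNV}. Producing such sets from a
small distinguishing set is the signature method of~\cite{FHL,FSW}. Stability was
derived from symmetrization by Liu, Pikhurko, Sharifzadeh and
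Staden~\cite{LPSS}. The notion of a funky pair, the balancing of the parts and
the passage to powers of $k$ follow~\cite{BHLP}.

Until Section~\ref{sec:random}, $H$ is anchored and $s=|R|$. Since $K$ is large
and $\Delta\le k$, also $k$ is large. Any two vertices of $H$ are distinguished
by at least $KL$ vertices, and $s\ge KL$. Constants implied by $O(\cdot)$ are
absolute and do not depend on $K$. We call the vertices of $H$ \emph{roles}.

Let $G$ be a graph on a finite set $V$ and let $x:V\to[0,\infty)$. Write
$x(U)=\sum_{u\in U}x_u$ and $x^U=\prod_{u\in U}x_u$. With sums over copies $X$ of
$H$ in $G$, define
\[
t(x)=\sum_X x^X,\qquad t_S(x)=\sum_{X\supseteq S}x^{X\sm S}\quad(S\subseteq V).
\]
We call $x$ a \emph{weighting} if $x(V)=k$. Let $t^*$ be the supremum of $t(x)$
over all weightings of all graphs. Then $1\le t^*\le k^k/k!\le e^k$.

\begin{lemma}\label{lem:tilt}
For every weighting $x$, all $S,U\subseteq V$ and all $\theta>0$,
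\begin{equation}\label{eq:tilt}
\sum_{X\supseteq S}x^{X\sm S}\,\theta^{|(X\sm S)\cap U|}
\le t^*\exp\big(|S|+(\theta-1)x(U)\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the weights in $U$ by $\theta$ to obtain $y$. The left side is
$t_S(y)\le t(y+1_S)$. By homogeneity, this is at most
$t^*\big((y(V)+|S|)/k\big)^k\le t^*\exp(y(V)+|S|-k)$.
\end{proof}

Set $\kappa=k^{-40}t^*$ and $\Phi(x)=t(x)+\kappa\sum_ux_u^2$. Moving weight $\eta$
from $v$ to $u$ changes $\Phi$ by
\[
\eta\big(t_u-t_v+2\kappa(x_u-x_v)\big)+\eta^2(2\kappa-t_{uv}),
\]
where $t_u=t_{\{u\}}(x)$ and $t_{uv}=t_{\{u,v\}}(x)$. A weighting is
\emph{critical} if all distinct $u,v$ of positive weight satisfy
\begin{equation}\label{eq:crit}
t_u+2\kappa x_u=t_v+2\kappa x_v\qquad\text{and}\qquad t_{uv}\ge2\kappa .
\end{equation}
If $x$ is not critical, then $\Phi$ increases along a short segment of weightings
starting at~$x$.

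\section{Proof of Theorem~\ref{thm:rec}}\label{sec:rec}

We first determine the critical weightings that are nearly optimal.

\begin{proposition}\label{prop:crit}
Let $x$ be a critical weighting with $t(x)\ge(1-2k^{-30})t^*$. Then
$t(x)\le1+O(k^{-38})$, and there is a copy $Z$ with $\|x-1_Z\|_1=O(k^{-30})$.
\end{proposition}

To prove this, delete the vertices of weight zero and write $t=t(x)$. Let $X$ be
a random copy, chosen with probability $x^X/t$. Define
\[
q_u=\Prob(u\in X)=x_ut_u/t,\qquad \sigma=\sum_uq_u(1-q_u).
\]
Since $\sum_ux_ut_u=kt$, the common value of $t_u+2\kappa x_u$ lies in
$[t,t+2\kappa k]$. Thus $|t_u-t|\le2\kappa k$, and
\begin{equation}\label{eq:qx}
\|q-x\|_1=O(k^{-38}).
\end{equation}
Let $D(u,v)$ be the set of vertices of $G$ that distinguish $u$ and $v$. Every
copy containing $u$ and $v$ has at least $KL$ vertices in $D(u,v)$. By
\eqref{eq:crit} and \eqref{eq:tilt} with $\theta=2$, we get
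$2^{KL}\cdot2\kappa\le t^*\exp(2+x(D(u,v)))$. Hence
\begin{equation}\label{eq:sep}
x(D(u,v))\ge KL/2\qquad\text{for all }u\ne v.
\end{equation}

We will bound $t$ by exhibiting random procedures that are likely to output $X$.

\begin{claim}\label{cl:gibbs}
Let $\omega$ be random and independent of $X$. For each value of $\omega$, let
$Q_\omega$ be a measure of total mass at most one on the copies. Let $\xi\ge-k$
be a random variable such that $\log(x^X/Q_\omega(X))\le\xi$ outside an event of
probability $O(k^{-50})$. Then $\log t\le\E\xi+O(k^{-48})$.
\end{claim}

\begin{proof}
Let $Q'(X)=(1-k^{-50})Q_\omega(X)+k^{-50}x^X/t$. Nonnegativity of relative
entropy gives $\log t\le\E\log(x^X/Q'(X))$. The last logarithm is at most
$\xi+2k^{-50}$ outside the exceptional event, and it is always at most
$\log t+50L\le2k$.
\end{proof}

A \emph{labelling} of $X$ is an isomorphism $a\mapsto X(a)$ from $H$ to $G[X]$.
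The set $X(R)$ does not depend on the labelling. For a labelled $X$, a role $a$
and a set $J$ of roles, let
\[
P(J,a)=\{v\in V:\ \text{for all }c\in J,\ vX(c)\in E(G)\iff ac\in E(H)\}.
\]
This set contains $X(a)$. It is disjoint from $P(J,b)$ if some role in $J$
distinguishes $a$ and~$b$.

Let $A$ and $I$ be random sets of roles, containing each role with probability
$\pi=100L/\Delta$ and $1/2$, respectively. All these choices are independent of
each other and of $X$ and its labelling. Define
\[
U_a=\begin{cases}
P(A,a)&\text{if }a\in R,\\
P(I\cap R,a)\sm\bigcup_{h\in R}P(A,h)&\text{if }a\notin R,
\end{cases}
\qquad
W_a=\begin{cases}
U_a&\text{if }a\in I,\\
P(I,a)&\text{if }a\notin I,
\end{cases}
\]
and put $c_a=x(W_a)-1$. Call $(A,I)$ \emph{good} if every pair of roles meeting
$R$ is distinguished by a role in $A$, every pair outside $R$ by a role in
$I\cap R$, and every pair by a role in $I$. By (A1) and (A2), this fails with
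probability $O(k^{-98})$. If $(A,I)$ is good, then the sets $U_a$ are pairwise
disjoint, and $X\cap W_a=\{X(a)\}$ for every $a$.

\begin{claim}\label{cl:gain}
$\E\sum_ac_a\le-\sigma/2+O(k^{-38})$.
\end{claim}

\begin{proof}
The event $a\in I$ is independent of $U_a$. Therefore
\[
\E\sum_{a\in I}c_a=\frac12\,\E\Big(\sum_ax(U_a)-k\Big)\le O(k^{-96}).
\]
For $a\notin I$, write $c_a=(x_{X(a)}-1)+x(W_a\sm\{X(a)\})$. By \eqref{eq:qx},
\[
\E\sum_{a\notin I}(x_{X(a)}-1)=\frac12\sum_uq_u(x_u-1)=-\frac\sigma2+O(k^{-38}).
\]
If $u=X(a)$ and $v\in P(I,a)\sm\{u\}$, then $X(I)$ misses $D(u,v)$. Given $X$,
this has probability $2^{-|X\cap D(u,v)|}$. By \eqref{eq:tilt} with $S=\{u\}$ and
$\theta=1/2$, and by \eqref{eq:sep}, the remaining terms have expected sum at most
\[
\sum_{u\ne v}x_v\,\E\Big(1_{u\in X}\,2^{-|X\cap D(u,v)|}\Big)
\le\frac{t^*}t\sum_{u\ne v}x_ux_v\,e^{1-KL/4}=O(k^{-38}).\qedhere
\]
\end{proof}

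Both of our procedures end with the same \emph{completion}. It starts with images
for the roles in $A$ and a set $S\subseteq V$ of \emph{seeds}. It treats the other
roles in the following order: those in $I\cap R$, those in $I\sm R$, and those
outside $I$. When role $a$ is reached, $W_a$ can be computed from the images
chosen so far. If $W_a$ contains exactly one seed, we take that seed as the image
of $a$. Otherwise we take $v\in W_a$ with probability $x_v/x(W_a)$.

Suppose that $(A,I)$ is good, that $S\subseteq X$, and that all earlier choices
agree with $X$. If $X(a)$ is a seed, then it is chosen with certainty. If not, it
is chosen with a probability $p_a$ satisfying
\begin{equation}\label{eq:cost}
\log(x_{X(a)}/p_a)=\log x(W_a)\le c_a .
\end{equation}

\begin{claim}\label{cl:rough}
$\sigma=O(kL^2/\Delta)$.
\end{claim}

\begin{proof}
Fix a labelling of every copy. For each role in $A$, choose the image $v$ with
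probability $x_v/k$, and then run the completion without seeds. A role $a\in A$
contributes $L\le c_a+L+1$ to the logarithm in Claim~\ref{cl:gibbs}. So that claim
applies with $\omega=(A,I)$ and $\xi=\sum_ac_a+(L+1)|A|$. By Claim~\ref{cl:gain},
\[
-1\le\log t\le-\sigma/2+(L+1)\pi k+O(k^{-38}).\qedhere
\]
\end{proof}

Thus two random copies share most of their vertices. They could still use quite
different vertices for $R$. The next estimate rules this out, because its error
terms are proportional to $\sigma$.

\begin{claim}\label{cl:fine}
$\log t\le-\sigma/5+O(k^{-38})$.
\end{claim}

\begin{proof}
Let $Z=\{u:q_u\ge1/2\}$ and $\mu=x(V\sm Z)$. Then
\[
\E|X\sd Z|\le2\sigma,\qquad \big||Z|-k\big|\le2\sigma,\qquad
\mu\le2\sigma+O(k^{-38}).
\]
By \eqref{eq:tilt} with $S=\emptyset$, $U=V\sm Z$ and $\theta=2$, we have
$|X\sm Z|\le2\mu+100L$ except with probability $O(k^{-50})$. In that case,
Claim~\ref{cl:rough} gives
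\begin{equation}\label{eq:near}
|X\sd Z|=2|X\sm Z|+|Z|-k=O(kL^2/\Delta).
\end{equation}

We now define the seeds of $X$. If $x(X(R))\ge s/5$, let $S(X)=\emptyset$.
Otherwise more than $s/2$ vertices of $X(R)$ lie outside $Z$, since the vertices
of $Z$ have weight at least $0.49$. Let $S(X)$ consist of the first
$\lceil s/100\rceil$ of them in a fixed order of $V$. By Markov's inequality, the
second case has probability at most $4\sigma/s$, so
\begin{equation}\label{eq:seeds}
\E|S(X)|\le4\sigma/99 .
\end{equation}

Next we choose a reference copy. Let $Y_\emptyset$ have the same distribution as
$X$. For each possible nonempty value $S$ of $S(X)$, let $Y_S$ have the
distribution of $X$ conditioned on $S(X)=S$. These copies are independent of each
other and of $X,A,I$, and each carries a fixed labelling. Put $Y=Y_{S(X)}$. Any
given copy equals $Y$ with at most twice the probability that it equals $X$.
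Hence $\E|X\sm Y|\le3\sigma$. Moreover, by \eqref{eq:near} and the choice of $K$,
we have $|X\sm Y|\le KkL^2/\Delta$ except with probability $O(k^{-50})$.

We also have $|Y\cap X(R)|\ge s/100$ except with probability $O(k^{-50})$. This
is automatic if $S(X)\ne\emptyset$. If $S(X)=\emptyset$, then \eqref{eq:tilt} with
$U=X(R)$ and $\theta=1/2$ bounds the probability of failure, given $X$, by
$2\cdot2^{s/100}e^{-s/10}$. Recall that $s\ge KL$.

Outside these exceptional events, take any labelling of $X$ and let $B$ be the
set of roles whose images are not in $Y$. The labelling of $Y$ turns $X\cap Y$
into an embedding of $H-B$ into $H$, to which (A3) applies. So we may relabel $X$
in such a way that
\[
M=\{a:X(a)\ne Y(a)\}\qquad\text{satisfies}\qquad |M|\le\tfrac32|X\sm Y|.
\]
On the exceptional events, keep any labelling and define $M$ by the same formula.
The labelling and $M$ are independent of $(A,I)$, and $\E|M|\le5\sigma+O(k^{-49})$.

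Let $\omega$ consist of $A$, $I$ and all the copies $Y_S$. Given $\omega$, run the
following procedure.
\begin{enumerate}
\item Form $S$ by including each $u\notin Z$ independently with probability
$x_u/(20+x_u)$. Stop if $Y_S$ is undefined. A given set $S\subseteq V\sm Z$ arises
with probability at least $e^{-\mu/20}\prod_{u\in S}(x_u/20)$.
\item For each $a\in A$, take the image $Y_S(a)$ with probability $1-k^{-50}$.
Otherwise take $v$ with probability $(x_v+1_S(v))/2k$, and stop with the remaining
probability.
\item Run the completion with seeds $S$.
\end{enumerate}
Suppose that $(A,I)$ is good, and consider the run that selects $S(X)$ and then
reproduces the labelled copy $X$. Let $p_a$ be the probability of the correct
choice for role $a$, multiplied by $x_{X(a)}/20$ if $X(a)$ is a seed. Then
$Q_\omega(X)\ge e^{-\mu/20}\prod_ap_a$. We use \eqref{eq:cost}, together with
$c_a\ge x_{X(a)}-1\ge\max\{-1,\log x_{X(a)}\}$ and $\log20<3$. In all cases this
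gives
\[
\log(x_{X(a)}/p_a)\le c_a+53L\cdot1_{a\in A\cap M}+4\cdot1_{X(a)\in S(X)}+2k^{-50}.
\]
Claims~\ref{cl:gibbs} and~\ref{cl:gain} and inequality \eqref{eq:seeds} now yield
\[
\log t\le-\frac\sigma2+53L\pi\cdot5\sigma+\frac{16\sigma}{99}+\frac\sigma{10}+O(k^{-38}).
\]
Since $L\pi\le50/K$, the claim follows.
\end{proof}

Claim~\ref{cl:fine} gives $t\le1+O(k^{-38})$. As $t\ge1-2k^{-30}$, it also gives
$\sigma=O(k^{-30})$. Then $\Prob(X\ne Z)\le2\sigma<1$, so $Z$ is a copy, and
$\|x-1_Z\|_1\le\|x-q\|_1+2\sigma$. This proves Proposition~\ref{prop:crit}.

Take a graph that has a weighting with $t\ge(1-k^{-40})t^*$, and maximize $\Phi$
over its weightings. The maximizer is critical and has $t\ge(1-2k^{-38})t^*$.
Consequently,
\begin{equation}\label{eq:tstar}
t^*\le1+O(k^{-38}).
\end{equation}

We turn to weightings that are close to a blow-up. Consider a partition of $V$
into parts $V_a$ indexed by the roles, and let $m_a=x(V_a)$. A pair $uv$ with
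$u\in V_a$, $v\in V_b$ and $a\ne b$ is \emph{funky} if its adjacency in $G$ differs
from that of $ab$ in $H$. Let $\beta$ be the sum of $x_ux_v$ over all funky pairs.
Define
\[
\rho(x)=\min\Big(\beta+\sum_a(m_a-1)^2\Big),
\]
where the minimum is over all partitions. For a fixed graph $G$, the function
$\rho$ is continuous.

\begin{claim}\label{cl:local}
If $\rho(x)\le k^{-20}$, then a partition attaining $\rho(x)$ satisfies
\begin{equation}\label{eq:local}
t(x)\le\prod_am_a+\sum_at(x|_{V_a})-k^{-3}\beta\le1+k^{-40}-k^{-3}\rho(x).
\end{equation}
\end{claim}

\begin{proof}
We may assume that all weights are positive. We have $|m_a-1|\le k^{-10}$, so
every product of distinct $m_a$'s lies in $[1/2,2]$. Since $\sum_a(m_a-1)=0$, we
have $\prod_am_a\le1-\frac14\sum_a(m_a-1)^2$. Also
$t(x|_{V_a})\le t^*(2/k)^k$. This proves the second inequality.

If a copy $X$ has no funky pair, then each $X\cap V_a$ is a module of $G[X]$. As
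$H$ is prime, $X$ lies in one part or has one vertex in every part. Between some
two parts, the funky pairs have total weight at least $2\beta/k^2$. So the copies
without funky pairs have total weight at most
\[
\prod_am_a+\sum_at(x|_{V_a})-k^{-2}\beta .
\]
It remains to show that the other copies have total weight at most $k^{-3}\beta$.
The funky pairs in such a copy include two disjoint pairs, form a triangle, or
all contain a common vertex.

By \eqref{eq:tilt} and \eqref{eq:tstar}, $t_S(x)=O(1)$ whenever $|S|\le4$. So the
first kind contributes $O(\beta^2)$. Let $F$ be the symmetric matrix with entry
$\sqrt{x_ux_v}$ at each funky pair $uv$ and zeros elsewhere. The funky triangles
have total weight at most $\operatorname{tr}F^3\le(\operatorname{tr}F^2)^{3/2}
=(2\beta)^{3/2}$. So the second kind contributes $O(\beta^{3/2})$.

Now suppose that all funky pairs in $X$ contain $v$, and let $vw$ be one of them.
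Assume first that two vertices of $X\sm\{v\}$ lie in the same part $V_a$. Apart
from $v$, all vertices of $X$ that distinguish them lie in $V_a$. Thus
$X\sm\{v,w\}$ has at least $KL-2$ vertices in $V_a$. By \eqref{eq:tilt} with
$S=\{v,w\}$ and $\theta=2$, these copies contribute $O(k2^{-KL}\beta)$.

In the last case, $X\sm\{v\}$ has one vertex in every part except some $V_a$, and
it induces $H-a$ in the natural way. By (A3) with $B=\{a\}$, there is a labelling
with $X(c)\in V_c$ for all $c\ne a$ and $X(a)=v$. Since $X$ has a funky pair, $v$
lies in a part $V_b$ with $b\ne a$.

Let $f_c(v)$ be the total weight of the vertices that would form a funky pair
with $v$ if $v$ were placed in $V_c$. The parts indexed by the roles
distinguishing $a$ and $b$ show that $f_a(v)+f_b(v)\ge KL/2$. We claim that
$f_a(v)\ge KL/5$. This is clear if $f_b(v)\le1$. Otherwise $x_v\le\beta$, and moving
$v$ to $V_a$ changes $\beta$ by $x_v(f_a(v)-f_b(v))$ and increases
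$\sum_c(m_c-1)^2$ by at most $x_v$. By the choice of the partition,
$f_a(v)\ge f_b(v)-1$, which again suffices.

For $c\ne a$, let $g_c$ be the contribution of $V_c$ to $f_a(v)$. For fixed $v$
and $a$, the copies in question have weight at most $x_v\prod_{c\ne a}(m_c-g_c)$.
For a role $c$ distinguishing $a$ and $b$, the factor $m_c-g_c$ is at most
$f_b(v)$. The product of the other factors is at most
$2\exp(-(f_a(v)-2)/2)=O(k^{-K/10})$. The sum of $x_vf_b(v)$ over all $b$ and all
$v\in V_b$ is $2\beta$, so the last case contributes $O(k^{1-K/10}\beta)$.
Altogether, the copies with a funky pair have weight $O(k^{-10}\beta)$.
\end{proof}

\begin{claim}\label{cl:stab}
Every weighting $x^0$ with $t(x^0)\ge1-k^{-37}$ has $\rho(x^0)<k^{-20}$.
\end{claim}

\begin{proof}
Consider the weightings $x$ of the same graph with $\Phi(x)\ge\Phi(x^0)$, and let
$\Gamma$ be the connected component of this set that contains $x^0$. By
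\eqref{eq:tstar}, every $x\in\Gamma$ satisfies
\[
t(x)\ge t(x^0)-\kappa k^2\ge1-k^{-36}\ge(1-2k^{-30})t^*.
\]
By \eqref{eq:local}, $\rho$ does not take the value $k^{-20}$ on $\Gamma$. The set
$\Gamma$ is compact, and a maximizer $x$ of $\Phi$ on $\Gamma$ is critical. Let $Z$
be given by Proposition~\ref{prop:crit}. Placing $Z(a)$ in $V_a$ for each $a$, and
the other vertices arbitrarily, shows that $\rho(x)=O(k^{-29})$. Since $\Gamma$ is
connected and $\rho$ is continuous, $\rho<k^{-20}$ throughout $\Gamma$.
\end{proof}

Now let $G$ be extremal on $n\ge k^{20}$ vertices, and give every vertex weight
$k/n$. Comparison with a balanced blow-up of $H$ shows that
$t(x)\ge1-k^3/n^2\ge1-k^{-37}$. So Claims~\ref{cl:stab} and~\ref{cl:local} apply.
Flipping all funky pairs produces a graph with
$t(x)=\prod_am_a+\sum_at(x|_{V_a})$. By extremality and \eqref{eq:local},
$\beta=0$. Hence $G=H[G_1,\dots,G_k]$ and
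\[
N(G)=\prod_an_a+\sum_aN(G_a),
\]
where $n_a=|V_a|=(1+O(k^{-10}))\,n/k$. In particular, each $G_a$ is extremal.

\begin{claim}\label{cl:balance}
The numbers $n_a$ differ by at most one.
\end{claim}

\begin{proof}
Suppose that $n_a\ge n_b+2$. The ratio $g(m)=N(m)/\binom mk$ is at most one and is
non-increasing for $m\ge k$. Delete from $G_a$ a vertex lying in the fewest copies
within $G_a$, and duplicate in $G_b$ a vertex lying in the most copies within
$G_b$. This decreases $\sum_cN(G_c)$ by at most
\[
g(n_a)\binom{n_a-1}{k-1}-g(n_b)\binom{n_b-1}{k-1}
\le(n_a-n_b)\frac{n_a^{k-2}}{(k-2)!}\le(n_a-n_b)\frac{2(n/k)^{k-2}}{(k-2)!}.
\]
It increases $\prod_cn_c$ by
$(n_a-n_b-1)\prod_{c\ne a,b}n_c\ge\frac14(n_a-n_b)(n/k)^{k-2}$. The gain exceeds
the loss, a contradiction.
\end{proof}

This finishes the proof of Theorem~\ref{thm:rec}.

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

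Divide the recursion in Theorem~\ref{thm:rec} by $\binom nk$ and let $n\to\infty$.
This gives $\ind(H)=k!/k^k+k\ind(H)/k^k$, so $H$ is tight.

Let $f(n)=(n^k-n)/(k^k-k)$. For graphs $G$ and $G'$ of orders $n$ and $n'$,
\begin{equation}\label{eq:prod}
N(G[G'])\ge N(G)(n')^k+nN(G'),\qquad f(nn')=f(n)(n')^k+nf(n').
\end{equation}
Taking $G'$ extremal and letting $n'\to\infty$ yields $N(G)\le f(n)$. Since
$f(k)=1$, it also follows from \eqref{eq:prod} that $H^{m\times}$ has exactly
$f(k^m)$ copies.

We prove uniqueness by induction on $m$, the case $m=0$ being trivial. Let $G$ be
extremal on $n=k^m$ vertices, where $m\ge1$. By \eqref{eq:prod}, the graph
$G[H^{20\times}]$ is extremal. By Theorem~\ref{thm:rec}, it has the form
$H[G_1,\dots,G_k]$ with parts of equal size.

Let $M$ be the vertex set of one of the $n$ substituted graphs $H^{20\times}$. It
is a proper module, and the parts that it meets form a module of $H$. If $M$ met
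two parts, it would therefore meet all of them. A vertex outside $M$ would then
have both a neighbor and a non-neighbor in $M$, because the prime graph $H$ has no
isolated or dominating vertex. So $M$ lies in a single part.

It follows that $G=H[G_1',\dots,G_k']$ with parts of size $n/k$. Then
$f(n)=(n/k)^k+\sum_aN(G_a')$ forces every $G_a'$ to be extremal. By induction,
$G$ is isomorphic to $H^{m\times}$.\qed

\section{Proof of Theorems~\ref{thm:add} and~\ref{thm:random}}\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $C$ be large in terms of $K$, and put $s=|R|$ and $\Delta=pk/5$. We show that
$H$ is anchored with probability at least $1-1/k$. Call the pairs in $R\times W$
\emph{random}. Conditioned on all other pairs, a random pair has any prescribed
adjacency with probability between $p$ and $1-p$.

Two given vertices of $W$ are distinguished by each vertex of $R$ independently
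with probability at least $p$. If $a\in R$ and $b\ne a$, then $a$ and $b$ are
distinguished by each vertex of $W\sm\{b\}$ independently with probability at
least $p$. By Chernoff's bound, (A1) and (A2) fail with probability $O(k^{-2})$.

For (A3), let $|B|\le KkL^2/\Delta\le k/4$ and $|R\sm B|\ge s/100$. Let
$\varphi:V(H)\sm B\to V(H)$ be an injection that moves exactly $m>|B|/2$ vertices.
For a given $m\ge1$, there are at most $k^{4m}$ choices of $(B,\varphi)$. Each
moved vertex lies in at least $s/100$ random pairs avoiding $B$, and at most one
of these pairs is mapped to itself. So there are at least $ms/300$ random pairs
$e$ avoiding $B$ with $\varphi(e)\ne e$.

If $\varphi$ is an embedding, then each such $e$ has the same adjacency as
$\varphi(e)$. Each set $\{e,\varphi(e)\}$ meets at most two of the others, so we
can select $ms/900$ disjoint ones. The corresponding events are independent. Thus
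$\varphi$ is an embedding with probability at most $e^{-pms/900}\le k^{-10m}$.
Summing over $m$ shows that (A3) holds, with the identity as the automorphism,
except with probability $O(k^{-2})$. The case $B=\emptyset$ shows that $H$ then
has no nontrivial automorphism, so $R$ is preserved by all automorphisms.

It remains to check that $H$ is prime. Fix a set $M$ with $2\le|M|<k$. Put
$r=|M\cap R|$, $w=|M\cap W|$ and
\[
\ell=\min\{r,s-r\}+\min\{w,|W|-w\}.
\]
The number of random pairs with exactly one end in $M$ is $r(|W|-w)+w(s-r)$. This
is at least $s\min\{w,|W|-w\}$ and at least $|W|\min\{r,s-r\}$, so it is at least
$s\ell/2$. If $\ell=0$, then $M$ is $R$ or $W$, and the number is at least $s$.
Some $a\in M$ lies in at most half of these pairs. If $M$ is a module, then the
pairs at $a$ determine the adjacency of all the others. Hence $M$ is a module with
probability at most $\exp(-ps\max\{\ell,1\}/4)$. There are at most $4k^\ell$ sets
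$M$ with a given value of $\ell$, so $H$ is prime except with probability
$O(k^{-2})$. Theorem~\ref{thm:power} now shows that $H$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
After adding a bounded number of vertices, we may assume that $k$ is large. Use
the given graph on $W$, and any graph on a set $R$ of $\lceil3C\log k\rceil$ new
vertices, where $C$ is the constant of Theorem~\ref{thm:random}. That theorem
applies with $p=1/2$.
\end{proof}

\end{document}
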